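\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}^2_{\alpha,\beta}}
\newcommand{\GG}{\mathbb{G}_{\alpha,\beta}}
\newcommand{\MM}{\mathbb{M}^{\mathfrak{S}_\infty}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\mul}{\mathcal{M}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\ii}{\mathrm{i}}
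\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma_0}
\newcommand{\gan}{\gamma_{\mathrm{n}}}
\newcommand{\pG}{{\partial G}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Fractional Gaussian impedance coefficients on planar Lipschitz
boundaries: an elementary approach to random acoustic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karabash recently showed that a fractional Gaussian field of any positive
index can enter the impedance coefficient of an acoustic system in a planar
Lipschitz domain. The resulting random operator is m-dissipative and, after
a trivial part is split off, has a compact resolvent. We give a short
self-contained proof of this theorem. A Fourier computation shows that
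multiplication by the field is a Hilbert--Schmidt operator from $H^{1/2}$
to $H^{-1/2}$. One coercive form on $H^1$ then yields m-dissipativity,
measurability, and the criterion of selfadjointness, while Green's formula
yields compactness. We also restore a factor $\ii$ that is missing from the
printed statement, and show that it cannot be omitted.
\end{abstract}

{\footnotesize\noindent
MSC2020-classes: 35F45, 47B44, 47B80, 60H25\\[0.5ex]
Keywords: m-dissipative operator, random boundary condition, Sobolev
multiplier, fractional Gaussian field, compact resolvent, Lax--Milgram lemma}

\section{Introduction}\label{s:i}

A resonator that leaks energy into an imperfectly known environment can be
modeled by a wave equation with a random absorbing boundary condition. For
such a model to have random resonances, the generator of the dynamics should
be m-dissipative, should depend measurably on the random parameter, and
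should have a discrete spectrum away from zero. These requirements were
formulated for acoustic systems by Karabash \cite{K24}, building on his work
with Eller on Maxwell operators \cite{EK22}. In \cite{K26} he met them with
local boundary conditions whose coefficients are random distributions. The
present paper gives a simpler proof of the main theorem of \cite{K26}.

Let $G\subset\RR^d$ be a bounded connected open set with Lipschitz boundary
$\pG$. Let $\alpha\in L^\infty(G,\RR^{d\times d}_{\mathrm{sym}})$ and
$\beta\in L^\infty(G,\RR)$ be uniformly positive. The acoustic system is
$\ii\partial_t\Psi=\A\Psi$, where
\begin{equation}\label{e:A}
\A\{\vbf,p\}=-\ii\,\{\alpha^{-1}\nabla p,\ \beta^{-1}\Div\vbf\}.
\end{equation}
It is considered in the space $\LL=L^2(G,\CC^d)\oplus L^2(G)$ with the
squared norm $\int_G(\alpha\vbf\cdot\overline{\vbf}+\beta|p|^2)$. The
impedance boundary condition
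\begin{equation}\label{e:BC}
\zeta\,\ga p=\gan\vbf
\end{equation}
links the trace of $p$ with the normal trace of $\vbf$. Divergence-free
fields with zero normal trace form a space $\HH_0(\Div0,G)$ of stationary
states. The discreteness of the spectrum is therefore studied in
\[
\GG:=\LL\ominus\bigl(\HH_0(\Div0,G)\oplus\{0\}\bigr).
\]

Let $0\le\mu_1\le\mu_2\le\dots$ be the eigenvalues of the Laplace--Beltrami
operator $\Delta_\pG$, and put $b_0=\dim\ker\Delta_\pG$. Fix a corresponding
real orthonormal eigenbasis $\{Y_n\}$ of $L^2(\pG)$ with $Y_n\ge0$ for
$n\le b_0$. On a complete probability space $(\Omega,\mathcal F,\PP)$, take
independent real standard Gaussian variables $\xi_n$, $n>b_0$, and i.i.d.\
exponential variables $\eta_n>0$, $n\le b_0$. The \emph{fractional Gaussian
field} (FGF) of index $s$ is
\begin{equation}\label{e:FGF}
\Xi_s=\sum_{n>b_0}\xi_n\mu_n^{-s/2}Y_n .
\end{equation}
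We write $\MM$ for the space of compact Sobolev multipliers from
$H^{1/2}(\pG)$ to $H^{-1/2}(\pG)$, see Definition~\ref{d:M}.

\begin{thm}[{\cite[Theorem 1.1]{K26}}]\label{t:main}
Suppose that $d=2$, $s>0$, $c\in\RR$, and $c_1,\dots,c_{b_0}\ge0$. Then
\begin{equation}\label{e:zeta}
\zeta=\ii c\,\Xi_s+\sum_{n=1}^{b_0}c_n\eta_nY_n
\end{equation}
is a random vector in $\MM$. For the operator $\A:\omega\mapsto\A_\omega$
given by \eqref{e:A}--\eqref{e:BC}, the following statements hold.
\begin{itemize}
\item[(i)] $\A$ is almost surely (a.s.) m-dissipative. It is weakly random
in the resolvent sense, i.e., $((\A-\la)^{-1}F|F')_{\LL}$ is a random
variable whenever $\im\la>0$ and $F,F'\in\LL$.
\item[(ii)] Almost surely, $\A|_{\GG}$ has a compact resolvent and
$\sigma(\A|_{\GG})=\sigma_{\mathrm{disc}}(\A|_{\GG})$.
\item[(iii)] $\PP\{\A=\A^*\}$ equals $1$ if $c_1=\dots=c_{b_0}=0$, and
equals $0$ otherwise.
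\end{itemize}
\end{thm}

This theorem is proved in Section~\ref{s:Rand}.

\begin{rem}
The statement of \cite[Theorem 1.1]{K26} has $c\,\Xi_s$ in place of
$\ii c\,\Xi_s$. This is a misprint. The theorem is derived there from
\cite[Corollary 7.8]{K26}, which contains the factor $\ii$. Without this
factor, statements (i) and (iii) are false, see Section~\ref{s:factor}.
\end{rem}

The proof in \cite{K26} draws on several theories. The convergence of
\eqref{e:FGF} is obtained from Weyl-type asymptotics on Lipschitz
boundaries. The multiplier property comes from Strichartz's algebra theorem,
duality, and complex interpolation. M-dissipativity is deduced from boundary
tuples \cite{EK22} and Phillips' theory of maximal accretive operators.
Measurability passes through Cayley transforms, the Han\v{s} lemma, and a
theorem of \cite{K24} that relies on Neumann-to-Dirichlet maps and a
Krein-type resolvent formula. Compactness is taken from \cite{K24,K25},
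where it is reduced to a theorem on resolvent differences for boundary
triples.

We need none of these results, because of two observations. First, $\pG$ is
a finite union of circles when it is parametrized by arc length. Hence the
eigenvalues $\mu_n$ are explicit, and so is the Fourier matrix of the
multiplication by $\zeta$. This matrix turns out to be square summable.
Second, for a bounded impedance operator, eliminating $\vbf$ turns the
resolvent equation into a coercive problem in $H^1(G)$. Its solution is
Lipschitz continuous with respect to the impedance operator, so
measurability needs no separate theory.

The individual techniques are classical. The variational solution of the
resolvent equation is standard for waves with boundary damping \cite{Ko94},
and a direct argument for Maxwell operators is given in
\cite[Appendix A]{EK24}. Gesztesy \& Mitrea \cite{GM08} used forms with
boundary operators from $H^{1/2}$ to $H^{-1/2}$ to define Robin Laplacians.
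Jacob \& Skrepek \cite{JS21} obtained compact resolvents for boundary-damped
waves by restricting the state space. Our Fourier estimate is a
Hilbert--Schmidt variant of the convolution lemma of Kappeler \& M\"ohr
\cite{KM01}, and similar matrix estimates are used for Hill operators with
singular potentials \cite{DM09}. Our contribution is the resulting short
proof of Theorem~\ref{t:main}.

\medskip
\textbf{Notation.}
We write $(\cdot|\cdot)$ for the unweighted $L^2$-inner products over $G$.
The pairing $\pair{\cdot}{\cdot}$ of $H^{-t}(\pG)$ with $H^t(\pG)$ extends
the inner product of $L^2(\pG)$. Both are antilinear in the second argument.
We abbreviate $H^t(\pG)$ to $H^t$, but always write $H^1(G)$ in full. The
symbol $\Lc$ denotes spaces of bounded operators, and $\lesssim$ denotes an
inequality up to a constant factor. An operator $T$ is \emph{dissipative} if
$\im(Tf|f)\le0$ on $\dom T$. It is \emph{m-dissipative} if, for every $\la$
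with $\im\la>0$, the operator $T-\la$ is bijective and
$\|(T-\la)^{-1}\|\le1/\im\la$; this implies dissipativity. The set
$\sigma_{\mathrm{disc}}(T)$ consists of the isolated eigenvalues of finite
algebraic multiplicity. A \emph{random vector} is a Borel measurable map
from $\Omega$ to a separable Banach space.

\section{Acoustic operators with bounded impedance operators}\label{s:Ac}

\subsection{Traces, Green's formula, and the energy identity}

In this section $d\ge2$ is arbitrary. Let $\HH(\Div,G)$ be the space of
$L^2$-vector fields with divergence in $L^2(G)$. We use the following
textbook facts, see \cite[Chapter I, \S\S1--2]{GR86}.
\begin{itemize}
\item The traces $\ga:H^1(G)\to H^{1/2}$ and $\gan:\HH(\Div,G)\to H^{-1/2}$
are bounded and surjective. For $\vbf\in\HH(\Div,G)$ and $q\in H^1(G)$,
\begin{equation}\label{e:Green}
(\vbf|\nabla q)+(\Div\vbf|q)=\pair{\gan\vbf}{\ga q}.
\end{equation}
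\item The embedding $H^1(G)\hookrightarrow L^2(G)$ is compact (Rellich), and
$\|u\|_{H^1(G)}\lesssim\|\nabla u\|_{L^2}$ if $\int_Gu=0$ (Poincar\'e).
\item Let $\bfr$ be a bounded sesquilinear form on a Hilbert space such that
$|\bfr(p,p)|\ge\delta\|p\|^2$ with $\delta>0$. For every bounded antilinear
functional $\ell$, the equation $\bfr(p,\cdot)=\ell$ has a unique solution,
and $\|p\|\le\|\ell\|/\delta$ (Lax--Milgram).
\end{itemize}

For $\vbf\in L^2(G,\CC^d)$, $w\in L^2(G)$, and $\varphi\in H^{-1/2}$, we have
\begin{multline}\label{e:weak}
\vbf\in\HH(\Div,G),\quad \Div\vbf=w,\quad \gan\vbf=\varphi\\
\Longleftrightarrow\quad
(\vbf|\nabla q)+(w|q)=\pair{\varphi}{\ga q}\ \text{ for all }q\in H^1(G).
\end{multline}
The implication ``$\Rightarrow$'' is \eqref{e:Green}. For the converse, test
functions $q\in C_0^\infty(G)$ give $\Div\vbf=w$. Then \eqref{e:Green} and
the surjectivity of $\ga$ give $\gan\vbf=\varphi$.

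\begin{defn}
For $\Z\in\Lc(H^{1/2},H^{-1/2})$, the operator $\A_\Z$ in $\LL$ acts by
\eqref{e:A} on
\[
\dom\A_\Z=\bigl\{\{\vbf,p\}\in\HH(\Div,G)\times H^1(G):\ \Z\ga p=\gan\vbf\bigr\}.
\]
We call $\Z$ \emph{accretive} if $\re\pair{\Z h}{h}\ge0$ for all
$h\in H^{1/2}$, and \emph{skew} if $\re\pair{\Z h}{h}=0$ for all such $h$.
\end{defn}

The domain is dense, since it contains all smooth compactly supported pairs.
For $\Psi=\{\vbf,p\}\in\dom\A_\Z$, formula \eqref{e:Green} with $q=p$ gives
the energy identity
\begin{equation}\label{e:energy}
\im(\A_\Z\Psi|\Psi)_{\LL}
=-\re\bigl[(\nabla p|\vbf)+(\Div\vbf|p)\bigr]
=-\re\pair{\Z\ga p}{\ga p}.
\end{equation}
As both traces are surjective, every $h\in H^{1/2}$ occurs here as $\ga p$.
Consequently,
\begin{equation}\label{e:iff}
\text{$\A_\Z$ is dissipative (symmetric) if and only if $\Z$ is accretive
(resp., skew).}
\end{equation}

\subsection{M-dissipativity and continuity of the resolvent}

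Statements (i) and (iii) below are the bounded case of
\cite[Theorem 2.1]{K26}. Statement (ii) replaces the measurability theory of
\cite{K24}.

\begin{thm}\label{t:mdis}
Let $\Z\in\Lc(H^{1/2},H^{-1/2})$ be accretive. Then:
\begin{itemize}
\item[(i)] $\A_\Z$ is m-dissipative.
\item[(ii)] If $\im\la>0$, there is a constant
$C=C(\la,G,\alpha,\beta)$ such that
\[
\|(\A_\Z-\la)^{-1}-(\A_{\Z'}-\la)^{-1}\|\le C\|\Z-\Z'\|
\]
for every accretive $\Z'\in\Lc(H^{1/2},H^{-1/2})$.
\item[(iii)] $\A_\Z$ is selfadjoint if and only if $\Z$ is skew.
\end{itemize}
\end{thm}

\begin{proof}
Let $\la\notin\RR$ and $F=\{\fbf,g\}\in\LL$. For $\Psi=\{\vbf,p\}$ with
$p\in H^1(G)$, the equation $(\A_\Z-\la)\Psi=F$ means that
\begin{equation}\label{e:v}
\vbf=-\la^{-1}(\fbf+\ii\alpha^{-1}\nabla p),
\end{equation}
$\Div\vbf=\ii\beta(g+\la p)$, and $\gan\vbf=\Z\ga p$. We rewrite the last
two conditions by \eqref{e:weak} and substitute \eqref{e:v}. They become
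\begin{equation}\label{e:var}
\bfr_\Z(p,q)=\ii(\beta g|q)-\la^{-1}(\fbf|\nabla q)
\qquad\text{for all }q\in H^1(G),
\end{equation}
where $\bfr_\Z$ is the bounded form
\[
\bfr_\Z(p,q):=\ii\la^{-1}(\alpha^{-1}\nabla p|\nabla q)-\ii\la(\beta p|q)
+\pair{\Z\ga p}{\ga q}.
\]
Its real part is
\begin{equation}\label{e:coer}
\re\bfr_\Z(p,p)=(\im\la)\Bigl[|\la|^{-2}(\alpha^{-1}\nabla p|\nabla p)
+(\beta p|p)\Bigr]+\re\pair{\Z\ga p}{\ga p}.
\end{equation}

(i) Let $\im\la>0$. By \eqref{e:coer},
$|\bfr_\Z(p,p)|\ge\delta\|p\|^2_{H^1(G)}$ with $\delta>0$ independent of
$\Z$. By the Lax--Milgram lemma, \eqref{e:var} has a unique solution, and
$\|p\|_{H^1(G)}\lesssim\|F\|$ uniformly in $\Z$. Thus $\A_\Z-\la$ is
bijective. From \eqref{e:energy} we get
$(\im\la)\|\Psi\|^2\le-\im(F|\Psi)_{\LL}\le\|F\|\,\|\Psi\|$, which is the
required resolvent bound.

(ii) Let $\{\vbf',p'\}$ be the solution for $\Z'$ and the same $F$.
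Subtraction of the two equations \eqref{e:var} gives
\[
\bfr_\Z(p-p',q)=\pair{(\Z'-\Z)\ga p'}{\ga q},\qquad q\in H^1(G).
\]
Hence $\|p-p'\|_{H^1(G)}\lesssim\|\Z-\Z'\|\,\|F\|$. By \eqref{e:v}, the same
bound holds for $\|\vbf-\vbf'\|_{L^2}$.

(iii) Necessity follows from \eqref{e:iff}. If $\Z$ is skew, then $\A_\Z$ is
symmetric and the last term of \eqref{e:coer} vanishes. The Lax--Milgram
lemma now applies for both $\la=\ii$ and $\la=-\ii$. So $\A_\Z\pm\ii$ are
surjective, and $\A_\Z$ is selfadjoint.
\end{proof}

\section{Sobolev multipliers on boundaries of planar domains}\label{s:M}

\subsection{Arc length and Fourier series}

Let $d=2$. Being a compact one-dimensional manifold, $\pG$ is a disjoint
union of finitely many closed curves $\Gamma_j$, of lengths $L_j$. On a
Lipschitz graph $x\mapsto(x,\psi(x))$, the arc length
$\theta=\int(1+\psi'^2)^{1/2}\,\dd x$ is a bi-Lipschitz function of $x$. The
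surface measure is $\dd\theta$, and the tangential gradient of a function
$h$ has modulus $|\dd h/\dd\theta|$. Bi-Lipschitz changes of variable
preserve the Sobolev spaces of orders $0\le t\le1$. Therefore arc length
identifies $\Gamma_j$ with $\RR/L_j\ZZ$, and identifies $H^t$, $|t|\le1$,
with the direct sum of the periodic Sobolev spaces. The operator
$\Delta_\pG$ is defined by the form $\int_\pG|\nabla_\pG h|^2$ on $H^1$, so
it becomes $-\dd^2/\dd\theta^2$.

For $k\in\ZZ$, let $e_{j,k}$ equal $L_j^{-1/2}\exp(2\pi\ii k\theta/L_j)$ on
$\Gamma_j$ and $0$ on the other curves. These functions form an orthonormal
eigenbasis of $\Delta_\pG$ with eigenvalues $(2\pi k/L_j)^2$. In particular,
there are $b_0$ curves, and
\begin{equation}\label{e:sum}
\sum_{n>b_0}\mu_n^{-r}=2\sum_{j=1}^{b_0}\sum_{k\ge1}(2\pi k/L_j)^{-2r}<\infty
\qquad\text{for }r>1/2.
\end{equation}
We put $w_k=1+|k|$ and equip $H^t$ with the norm given by
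\[
\|h\|_t^2=\sum_{j,k}w_k^{2t}\,|\pair{h}{e_{j,k}}|^2 .
\]
This norm is equivalent to $\|(1+\Delta_\pG)^{t/2}h\|_{L^2}$, whose square is
$\sum_n(1+\mu_n)^t|\pair{h}{Y_n}|^2$ for any choice of the basis $\{Y_n\}$.
By the Leibniz rule and the embedding $H^1\hookrightarrow L^\infty(\pG)$,
multiplication is a continuous map $H^1\times H^1\to H^1$.

\subsection{Distributions as Hilbert--Schmidt multipliers}

\begin{defn}[{\cite[Definition 4.1]{K26}}]\label{d:M}
A distribution $\zeta\in H^{-1}$ belongs to $\MM$ if there is a compact
operator $\mul_\zeta:H^{1/2}\to H^{-1/2}$ such that
\begin{equation}\label{e:M}
\pair{\mul_\zeta g}{h}=\pair{\zeta}{\overline g\,h}
\qquad\text{for all }g,h\in H^1.
\end{equation}
The norm of $\zeta$ in $\MM$ is $\|\mul_\zeta\|$. The operator given by
\eqref{e:A}--\eqref{e:BC} is, by definition, $\A_\Z$ with $\Z=\mul_\zeta$.
\end{defn}

Since $\zeta=\mul_\zeta1$, identity \eqref{e:M} survives limits in the
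operator norm. So $\zeta\mapsto\mul_\zeta$ identifies $\MM$ with a closed
subspace of the space of compact operators, and $\MM$ is a separable Banach
space.

The next result gives the first assertion of \cite[Theorem 6.4]{K26}, with
compactness improved to the Hilbert--Schmidt property.

\begin{thm}\label{t:HS}
Let $d=2$ and $0\le t<1/2$. For every $\zeta\in H^{-t}$, the operator
$\mul_\zeta$ exists and its Hilbert--Schmidt norm is
$\lesssim\|\zeta\|_{-t}$. In particular, $H^{-t}$ is continuously embedded
in $\MM$.
\end{thm}

\begin{proof}
For $k,l\in\ZZ$, let $a=\min\{w_k,w_l\}$ and $b=\max\{w_k,w_l\}$. Since
$w_{l-k}\le2b$ and $2t-1<0$,
\[
\frac1{w_kw_l}=b^{-2t}\,b^{2t-1}a^{-1}
\le2\,w_{l-k}^{-2t}\,a^{2t-2}
\le2\,w_{l-k}^{-2t}\bigl(w_k^{2t-2}+w_l^{2t-2}\bigr).
\]
We have $\overline{e_{j,k}}\,e_{j,l}=L_j^{-1/2}e_{j,l-k}$, whereas products
of basis functions from different curves vanish. Summing first over the
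pairs $k,l$ with a fixed difference $m=l-k$, we obtain
\[
\sum_{j,k,l}\frac{|\pair{\zeta}{\overline{e_{j,k}}\,e_{j,l}}|^2}{w_kw_l}
\le4\Bigl(\sum_kw_k^{2t-2}\Bigr)
\sum_{j,m}L_j^{-1}w_m^{-2t}|\pair{\zeta}{e_{j,m}}|^2
\lesssim\|\zeta\|_{-t}^2 ,
\]
because $2t-2<-1$. The left side is the sum of the squared moduli of the
matrix entries of the form $\pair{\zeta}{\overline g\,h}$ in the orthonormal
basis $\{w_k^{-1/2}e_{j,k}\}$ of $H^{1/2}$. Hence this matrix defines a
Hilbert--Schmidt operator $\mul_\zeta:H^{1/2}\to H^{-1/2}$ with the stated
bound. It satisfies \eqref{e:M} for finite linear combinations of the
$e_{j,k}$. These are dense in $H^1$, and both sides of \eqref{e:M} are
continuous on $H^1\times H^1$.
\end{proof}

\section{Compact resolvents and discrete spectra}\label{s:Disc}

Here $d\ge2$ is again arbitrary. By \eqref{e:weak}, a field $\vbf$ lies in
$\HH_0(\Div0,G)$ exactly when $(\vbf|\nabla q)=0$ for all $q\in H^1(G)$.
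This is orthogonality to $\alpha^{-1}\nabla H^1(G)$ in the $\alpha$-weighted
inner product. The latter space is closed by the Poincar\'e inequality, and so
\[
\GG=\alpha^{-1}\nabla H^1(G)\oplus L^2(G).
\]
By its definition, $\A_\Z$ has range in $\GG$, and its kernel contains
$\GG^\perp$. Hence $\A_\Z=0\oplus\A_\Z|_{\GG}$. If $\Z$ is accretive, the
restriction of $(\A_\Z-\ii)^{-1}$ to $\GG$ is thus the resolvent of
$\A_\Z|_{\GG}$ at $\ii$.

We now give a direct proof of the sufficiency part of the compactness
criterion of \cite{K24,K25}.

\begin{thm}\label{t:comp}
If $\Z:H^{1/2}\to H^{-1/2}$ is accretive and compact, then $\A_\Z|_{\GG}$
has a compact resolvent and a purely discrete spectrum.
\end{thm}

\begin{proof}
Let $F_n\to0$ weakly in $\GG$, and put
$\Psi_n=\{\vbf_n,p_n\}=(\A_\Z-\ii)^{-1}F_n$. We have to show that
$\|\Psi_n\|\to0$. Write $\vbf_n=\alpha^{-1}\nabla u_n$ with $\int_Gu_n=0$.
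Both $\Psi_n$ and $\A_\Z\Psi_n=F_n+\ii\Psi_n$ tend weakly to zero. In
components, this says that $\nabla u_n$, $p_n$, $\nabla p_n$, and
$\Div\vbf_n$ tend weakly to zero in $L^2$. So $p_n$ and, by the Poincar\'e
inequality, $u_n$ tend weakly to zero in $H^1(G)$.

By Rellich's theorem, $p_n\to0$ and $u_n\to0$ in the norm of $L^2(G)$. By
the compactness of $\Z$, also $\|\Z\ga p_n\|_{H^{-1/2}}\to0$. Formula
\eqref{e:Green} with $q=u_n$ now gives
\[
(\alpha\vbf_n|\vbf_n)=(\vbf_n|\nabla u_n)
=\pair{\Z\ga p_n}{\ga u_n}-(\Div\vbf_n|u_n)\longrightarrow0,
\]
since each term on the right pairs a bounded sequence with one that tends to
zero in norm. Thus the resolvent is compact. The spectrum of an operator
with compact resolvent consists of isolated eigenvalues of finite algebraic
multiplicity \cite[Theorem III.6.29]{Kato}.
\end{proof}

\section{Random impedance coefficients and the proof of
Theorem~\ref{t:main}}\label{s:Rand}

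\emph{Step 1. The coefficient is a random multiplier.}
Since $s>0$, we can choose $t\in[0,1/2)$ with $s+t>1/2$. By \eqref{e:sum},
\[
\EE\sum_{n>b_0}\xi_n^2\,\mu_n^{-s}(1+\mu_n)^{-t}
\le\sum_{n>b_0}\mu_n^{-s-t}<\infty .
\]
Hence the sum under the expectation is a.s.\ finite, which means that
\eqref{e:FGF} converges a.s.\ in $H^{-t}$. We discard the exceptional null
set. As a limit of random vectors, $\zeta$ is a random vector in $H^{-t}$.
By the continuous embedding of Theorem~\ref{t:HS}, it is a random vector in
$\MM$. In particular, $\Z=\mul_\zeta$ is compact, and $\omega\mapsto\Z$ is
Borel measurable for the operator norm.

\emph{Step 2. Accretivity.}
Put $\varrho=\sum_{n\le b_0}c_n\eta_nY_n$, which is a bounded nonnegative
function. For $h\in H^1$, the number $\pair{\Xi_s}{|h|^2}$ is real, because
all terms of \eqref{e:FGF} are real. So \eqref{e:zeta} and \eqref{e:M} give
\begin{equation}\label{e:Re}
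\re\pair{\Z h}{h}=\int_\pG\varrho\,|h|^2\ge0 .
\end{equation}
By continuity, \eqref{e:Re} holds for all $h\in H^{1/2}$. Thus $\Z$ is
accretive.

\emph{Step 3. Statements (i)--(iii).}
By Theorem~\ref{t:mdis}\,(i), $\A=\A_\Z$ is m-dissipative. For $\im\la>0$,
Theorem~\ref{t:mdis}\,(ii) shows that $(\A-\la)^{-1}$ is a continuous
function of $\Z$. It is therefore Borel measurable in $\omega$ for the
operator norm, which is more than (i) requires. Statement (ii) is
Theorem~\ref{t:comp}.

If all $c_n$ vanish, then $\varrho=0$ and $\Z$ is skew by \eqref{e:Re}.
Otherwise, \eqref{e:Re} with $h=1$ gives
$\re\pair{\Z1}{1}=\sum_{n\le b_0}c_n\eta_n\int_\pG Y_n>0$ a.s., so $\Z$ is
a.s.\ not skew. Theorem~\ref{t:mdis}\,(iii) now yields statement (iii).
\qed

\section{Conclusion and additional remarks}\label{s:dis}

\subsection{The factor $\ii$ cannot be omitted}\label{s:factor}

Consider the coefficient printed in \cite[Theorem 1.1]{K26}, with a real
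$c\ne0$ and $c_1=\dots=c_{b_0}=0$, that is, $\zeta=c\,\Xi_s$. Step~1 above
applies without change, so $\zeta\in\MM$ a.s. Let $n=b_0+1$ and
$h=1+\varepsilon Y_n$ with $\varepsilon\in\RR$. Since $\pair{\Xi_s}{1}=0$,
\[
\pair{\mul_\zeta h}{h}
=2\varepsilon c\,\xi_n\mu_n^{-s/2}+\varepsilon^2c\,\pair{\Xi_s}{Y_n^2}.
\]
Almost surely $\xi_n\neq0$, and then this real number is negative for small
$\varepsilon$ of a suitable sign. By \eqref{e:iff}, the acoustic operator is
a.s.\ not dissipative. It is therefore neither m-dissipative nor
selfadjoint.

\subsection{Scope of the argument}

The proof uses neither the independence nor the particular laws of the
random variables. Theorem~\ref{t:main} holds for all real $\xi_n$ with
$\sup_n\EE\xi_n^2<\infty$ and all a.s.\ positive $\eta_n$. The assumption
$d=2$ enters only through Section~\ref{s:M}. We have not addressed the other
topics of \cite{K26}, such as unbounded impedance operators, or multipliers
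and Weyl-type asymptotics for $d\ge3$. They are not needed for
Theorem~\ref{t:main}.

\end{document}
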